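\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\C{\mathbb{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Dn}{\operatorname{Dn}}
\newcommand{\grp}{\mathcal{G}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\gram}{\mathcal{Q}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\renewcommand{\epsilon}{\varepsilon}

\title{An $N\log N\log\log N$ nonlinear Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

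\begin{abstract}
We compute the $SU(2n)$-valued nonlinear Fourier transform of a sequence of length $N$, and its inverse on well-conditioned data, to accuracy $\epsilon$ in $O(N\log N\log\log(N/\epsilon))$ operations on numbers with $O(\log(N/\epsilon))$ bits. Earlier fast algorithms take order $N\log^2N$ operations, already for $SU(2)$. The bit complexity is that of one radix two linear fast Fourier transform carried out at the same precision. As applications, we obtain the same bounds for the gates of scalar and matrix quantum signal processing and for Verblunsky coefficients.
\end{abstract}
\tableofcontents

\section{Introduction}

By \cite{AMT}, finding the phase factors of quantum signal processing (QSP) amounts to inverting the $SU(2)$ nonlinear Fourier transform (NLFT). Alexis, Becker, Oliveira e Silva and Thiele \cite{ABOT} built an $SU(2n)$-valued NLFT, which plays the same role for matrix-valued QSP, and proved that it has a unique inverse on outer data. In this paper we ask how quickly these maps can be computed.

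The linear fast Fourier transform (FFT) takes order $N\log N$ operations. Its nonlinear counterparts take order $N\log^2N$. This is the count for the superfast Schur algorithm of Ammar and Gragg \cite{AG}, which inverts the $SU(1,1)$ transform, for the forward algorithm of Wahls and Poor \cite{WP}, and for the $SU(2)$ inverse algorithm of Ni, Sarkar, Ying and Lin \cite{NSYL}. Ni and Ying \cite{NY} recently proved that logarithmically many bits suffice for the last of these. As the survey \cite{AT} explains, the forward and inverse algorithms run through a binary tree and spend a full linear FFT on each of its $\log N$ levels. The faster exact linear transform announced in \cite{OAI} would save only a factor $(\log N)^{10^{-13}}$ there. We show that these linear transforms can be avoided.

Fix $n\ge1$; all implicit constants may depend on it. Let $\grp_0$ and $\grp_1$ be the groups of upper and lower triangular $n\times n$ matrices with positive diagonal, and fix $\alpha:\{0,1\}\to\{0,1\}$. For an $n\times n$ matrix $F$ of operator norm less than one, $Y_\alpha(F)$ denotes the unique matrix in $SU(2n)$ with upper right block $F$ and diagonal blocks in $\grp_{\alpha(0)}$ and $\grp_{\alpha(1)}$. With $Z=\diag(z^{1/2}\Id,z^{-1/2}\Id)$, the NLFT of a sequence $(F_j)_{0\le j<N}$ of such matrices is
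\begin{equation}\label{eq:nlft}
\mathcal F_\alpha(F)(z)=\prod_{0\le j<N}^{\curvearrowright}Z^jY_\alpha(F_j)Z^{-j}
=\begin{pmatrix}A&B\\C&D\end{pmatrix}(z)\,,\qquad z\in\T\,.
\end{equation}
The blocks $B$ and $D$ are polynomials of degree less than $N$. Polynomials are always given by their coefficients.

\begin{definition}\label{def:fast}
Let $N\ge2$ and $L\ge\log N$. An algorithm is \emph{$L$-fast} if it needs its input numbers only up to an error $2^{-O(L)}$, works with fixed point numbers of $O(L)$ bits, takes
\[
O(N\log N\,\log L)
\]
arithmetic operations, and can be implemented with
\[
O(N\log N\cdot L\log L)
\]
bit operations.
\end{definition}

One multiplication of $L$-bit numbers takes $O(L\log L)$ bit operations \cite{HH}. So the second bound is the cost of a single radix two FFT in $L$-bit arithmetic. Even with the fastest integer multiplication, the earlier tree algorithms take order $NL\log^2N$ bit operations. We assume throughout that $0<\epsilon<1/2$ and $L=O(N)$; for larger $L$ there is nothing to gain over these algorithms. For $\epsilon=N^{-O(1)}$, the factor $\log L$ in the next theorem is $O(\log\log N)$.

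\begin{theorem}\label{thm:forward}
Let $L=\log(N/\epsilon)$. There is an $L$-fast algorithm which, given the matrices $Y_\alpha(F_j)$ for $0\le j<N$, computes a Laurent polynomial that differs from $\mathcal F_\alpha(F)$ by at most $\epsilon$ everywhere on $\T$.
\end{theorem}

The inverse problem needs a hypothesis on conditioning.

\begin{theorem}\label{thm:inverse}
Let $\Lambda\ge1$ and $L=\log(N\Lambda/\epsilon)$. Let $B,D$ be as in \eqref{eq:nlft}. Assume that $\|D(0)^{-1}\|\le\Lambda$ and that the column $\binom BD$ has a left inverse in $H^\infty(\D)$ of norm at most $\Lambda$. There is an $L$-fast algorithm which, given $B$, $D$ and $\Lambda$, computes every $F_j$ and $Y_\alpha(F_j)$ with error at most $\epsilon$.
\end{theorem}

If $D$ is outer and $\|B\|_{L^\infty}\le1-\eta$, then $D^*D\ge\eta\Id$ on $\T$, and one may take the left inverse $(0,D^{-1})$ and $\Lambda=\eta^{-1/2}$. For $n=1$ this is the setting of \cite{NSYL,NY}. Theorem \ref{thm:inverse} also allows $\det D$ to have zeros in $\D$, that is, solitons.

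In QSP only $B$ is given. By \cite[Theorems 1.2 and 1.6]{ABOT}, a function $B$ with $\|B\|_{L^\infty}<1$ is the upper right block of a unique $SU(2n)$-valued function $Y_\alpha(B)$ with $A^*$ and $D$ outer, $A(\infty)\in\grp_{\alpha(0)}$ and $D(0)\in\grp_{\alpha(1)}$, and this function is the NLFT of a unique square summable sequence.

\begin{theorem}\label{thm:qsp}
Fix $0<\eta<1$ and let $L=\log(N/\epsilon)$. Let $B$ be an $n\times n$ polynomial of degree less than $N$ with $\|B\|_{L^\infty}\le1-\eta$. The sequence $F$ with $\mathcal F_\alpha(F)=Y_\alpha(B)$ is supported in $[0,N)$. There is an $L$-fast algorithm, with constants depending on $\eta$, which computes from $B$ every $F_j$ and $Y_\alpha(F_j)$ with error at most $\epsilon$.
\end{theorem}

For $n=1$, the passage from $B$ to $D$ is usually made through the Fourier coefficients of $\log(1-|B|^2)$; see \cite{ALMTW,Peng}. This is not available for matrices. We use instead the $SU(n,n)$ version of our inverse algorithm, whose case $n=1$ gives the following.

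\begin{theorem}\label{thm:schur}
Let $\Lambda\ge1$ and $L=\log(N\Lambda/\epsilon)$. Let $\mu$ be a probability measure on $\T$ whose $N\times N$ Toeplitz matrix of moments is at least $\Lambda^{-1}\Id$. There is an $L$-fast algorithm which computes from this matrix and $\Lambda$ the first $N-1$ Verblunsky coefficients of $\mu$ with error at most $\epsilon$.
\end{theorem}

All four theorems rest on Theorem \ref{thm:online} below. We keep the tree of \cite{AG,NSYL,AT}, but store at each node only oversampled values on $\T$. Products are then pointwise, and the sampling rate can be doubled or halved by a filter of length $O(L)$, at a cost of $O(\log L)$ per sample. The sharp frequency cutoffs of the usual inverse algorithm cannot be realized by such a filter. We replace them by smooth cutoffs, which corrupt the data near the ends of each frequency window, and show that the corrupted part is filtered out before it can reach the coefficients that matter.

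Several ingredients are borrowed. Local interpolation is a standard device in fast \emph{linear} algorithms, such as the nonuniform FFT \cite{DR} and the multilevel multipole and butterfly methods \cite{SC,MB}. The filter is from \cite{Herrmann}, and we apply it by sectioned convolution \cite{Stockham}. The link between layer stripping and Cholesky factorization is classical \cite{KS}. The plan of collecting all errors in one perturbation of the input is that of \cite{NY}. Section \ref{sec:completion} uses the Graeffe iteration as in \cite{BGM}.

Our algorithms are approximate, and say nothing about exact algebraic complexity. We have not been able to remove the factor $\log L$ from the count of arithmetic operations, and we have made no attempt to optimize constants. Appendix \ref{app:qsp} translates Theorem \ref{thm:qsp} into the language of phase factors. A glossary follows the references.

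\section{Online products and the proof of Theorem \ref{thm:forward}}

\subsection{Laurent polynomials and their samples}

We write $\|\cdot\|$ for the operator norm of a matrix. For a matrix Laurent polynomial $P=\sum_k\widehat P(k)z^k$, set
\[
\|P\|_1:=\sum_k\|\widehat P(k)\|\,,\qquad P^*:=\sum_k\widehat P(k)^*z^{-k}\,.
\]
The norm $\|\cdot\|_1$ is submultiplicative and dominates the supremum on $\T$. The \emph{spectrum} of $P$ is the support of $\widehat P$. The operator $\Pi_I$ keeps the coefficients with index in $I$, and $\Pi_a:=\Pi_{[-a,a]}$.

For $\ell$ a power of two, let $\ring_\ell$ be the space of matrix Laurent polynomials modulo $z^\ell-1$. We identify an element with its representative with spectrum in $[-\ell/2,\ell/2)$, and we store it by its $\ell$ \emph{samples}, that is, its values at the $\ell$-th roots of unity. Multiplication in $\ring_\ell$ is done sample by sample, and $\|\cdot\|_1$ remains submultiplicative. An error of at most $\tau$ in each sample is an error of at most $\ell\tau$ in $\|\cdot\|_1$.

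We use some standard facts about computation. Rounding errors in an FFT grow at most polynomially with its length \cite[Chapter 24]{Higham}. A square root takes $O(\log L)$ operations by Newton's method. The roots of unity of order $O(N)$ that we need are obtained from $O(\log N)$ square roots and $O(N)$ products. Finally, two sequences of $\ell$ numbers with $O(L)$ bits, where $\log\ell=O(L)$, can be convolved by packing them into integers, which takes $O(\ell L\log(\ell L))$ bit operations \cite{HH}.

\subsection{Resampling}

\begin{lemma}\label{lem:resample}
Let $0<\gamma<1$ with $\log(1/\gamma)=O(L)$, and let $m=O(N)$ be a power of two. There are linear maps $\Up:\ring_{16m}\to\ring_{32m}$ and $\Dn:\ring_{32m}\to\ring_{16m}$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item\label{it:a} $\|\Up P\|_1\le\|P\|_1$ and $\|\Up P-\Pi_{10m}\Up P\|_1\le\gamma\|P\|_1$.
\item\label{it:b} If $P$ has spectrum in $[-6m,6m]$, then $\|\Up P-P\|_1\le2\gamma\|P\|_1$.
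\item\label{it:c} $\|\Pi_{6m}(\Dn V-V)\|_1\le\gamma\|V\|_1$ and $\|\Dn V\|_1\le\|\Pi_{10m}V\|_1+\gamma\|V\|_1$.
\end{enumerate}
After $O(L)$ preparatory operations for each $m$, either map can be applied to samples of size $2^{O(L)}$, with rounding error at most $\gamma$ in $\|\cdot\|_1$, in $O(m\log L)$ operations or in $O(mL\log L)$ bit operations.
\end{lemma}

\begin{proof}
For an integer $h\ge1$ put
\[
\chi(\theta):=\sum_{i=h+1}^{2h+1}\binom{2h+1}{i}\cos^{2i}(\theta/2)\,\sin^{2(2h+1-i)}(\theta/2)\,.
\]
This is a trigonometric polynomial of degree $2h+1$, with $0\le\chi\le1$ and $\chi(\theta)+\chi(\theta+\pi)=1$. If $\pi/2\le|\theta|\le\pi$, then $\cos^2(\theta/2)\le\sin^2(\theta/2)$, and hence $\chi(\theta)\le|\sin\theta|^{2h+1}$. Choose $h=O(L)$ with $\sin^{2h+1}(5\pi/8)\le\gamma$. The numbers $\chi_k:=\chi(2\pi k/(32m))$ then satisfy
\begin{equation}\label{eq:bands}
1-\chi_k\le\gamma\quad\text{for }|k|\le6m\,,\qquad
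\chi_k\le\gamma\quad\text{for }10m\le|k|\le16m\,.
\end{equation}
Let $\mathcal X$ be the operator on $\ring_{32m}$ that multiplies the $k$-th coefficient by $\chi_k$. Define
\[
\Up P:=\mathcal X\big((1+z^{16m})P\big)\,,\qquad \Dn V:=\mathcal XV \bmod (z^{16m}-1)\,.
\]

The map $\Up$ distributes the $k$-th coefficient of $P$ to the indices $k$ and $k+16m$ modulo $32m$, with weights $\chi_k$ and $1-\chi_k$. With \eqref{eq:bands}, this gives \ref{it:a} and \ref{it:b}. The map $\Dn$ multiplies the $k$-th coefficient by $\chi_k$ and reduces $k$ modulo $16m$. Indices with $6m<|k|<10m$ land outside $[-6m,6m]$, and all others are covered by \eqref{eq:bands}. This gives \ref{it:c}.

On samples, multiplication by $1+z^{16m}$ doubles the old samples and inserts zeros between them. Reduction modulo $z^{16m}-1$ discards every other sample. The operator $\mathcal X$ is cyclic convolution with the coefficients of $\chi$, wrapped modulo $32m$. Since
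\[
\chi'(\theta)=-\frac{2h+1}{2\cdot4^h}\binom{2h}{h}\sin^{2h+1}\theta
\]
and $\chi$ has mean $1/2$, these coefficients are found in $O(h)$ operations from the recurrence for binomial coefficients. The wrapped filter has length $\ell=\min(32m,4h+3)$. Cut the samples into $O(m/\ell)$ blocks of length at most $\ell$, convolve each block with the filter, and add the results. Each block costs $O(\ell\log\ell)$ operations by FFT, or $O(\ell L\log L)$ bit operations by integer multiplication.
\end{proof}

\subsection{The online algorithm}

Let $T_0,\dots,T_{N-1}$ be $2n\times2n$ Laurent polynomials with spectrum in $[-1,1]$. For an interval $I=[i,j)$ write
\[
T_I:=T_{j-1}\cdots T_{i+1}T_i\,,
\]
the empty product being $\Id$. In the following theorem, $T_j$ may be chosen after looking at $a_0,\dots,a_j$.

\begin{theorem}\label{thm:online}
Let $\Gamma\ge2$, $0<\delta<1$ and $\log(N\Gamma/\delta)=O(L)$. There is an $L$-fast algorithm that behaves as follows. It reads a $2n\times n$ Laurent polynomial $v$ with spectrum in $[-N,N]$ and $\|v\|_1\le\Gamma$. For $j=0,\dots,N-1$ in turn, it outputs a matrix $a_j$ and then reads $T_j$. At the end it outputs a Laurent polynomial $P$. If $j<N$ and $\|T_I\|_1\le\Gamma$ for all intervals $I\subset[0,j)$, then
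\begin{equation}\label{eq:online}
\big\|a_j-\widehat{T_{[0,j)}v}\,(0)\big\|\le\delta\,.
\end{equation}
If $\|T_I\|_1\le\Gamma$ for all intervals $I\subset[0,N)$, then $\|P-T_{[0,N)}\|_1\le\delta$.
\end{theorem}

By appending identity factors we may assume that $N$ is a power of two.

\begin{algorithm}\label{algo}
The procedure $\mathrm{Visit}(I,V_I)$ receives a dyadic interval $I$ and an element $V_I\in\ring_{16|I|}$, and returns an element $P_I\in\ring_{16|I|}$.
\begin{enumerate}
\item If $I=\{j\}$, output the mean $a_j$ of the samples of $V_I$, read $T_j$, and return the samples of $T_j$.
\item Otherwise let $I_1$ and $I_2$ be the left and right halves of $I$. Compute
\begin{align*}
V_{I_1}&:=\Dn V_I\,, & P_{I_1}&:=\mathrm{Visit}(I_1,V_{I_1})\,,\\
V_{I_2}&:=\Dn\big((\Up P_{I_1})V_I\big)\,, & P_{I_2}&:=\mathrm{Visit}(I_2,V_{I_2})\,,
\end{align*}
in this order, and return $P_I:=(\Up P_{I_2})(\Up P_{I_1})$.
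\end{enumerate}
Compute the samples $V_{[0,N)}$ of $v$ by an FFT, call $\mathrm{Visit}([0,N),V_{[0,N)})$, and convert the result to coefficients by another FFT.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:online}]
For a sufficiently small absolute constant $c>0$, set
\[
\beta:=c\,\delta N^{-2}\Gamma^{-5}\,,\qquad \beta':=2N\Gamma^2\beta\,,\qquad \gamma:=c\,\beta\,\Gamma^{-2}\,.
\]
Use Lemma \ref{lem:resample} with this $\gamma$. Work with enough bits that reading an input, resampling, multiplying samples and each of the two FFTs cause a rounding error of at most $\gamma$ in $\|\cdot\|_1$. All stored polynomials will have norm $O(\Gamma^3)$, so $O(L)$ bits suffice. An interval $I$ costs $O(|I|\log L)$ operations, or $O(|I|L\log L)$ bit operations. The lengths of all dyadic intervals add up to $O(N\log N)$. Hence the algorithm is $L$-fast.

It remains to estimate the errors. Below, $O(\cdot)$ refers to $\|\cdot\|_1$ and has absolute constants. The output $a_j$ involves only those $P_I$ with $I\subset[0,j)$, so the hypothesis on the $T_I$ is available wherever we use it.

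\medskip
\noindent\textbf{Step 1: the products.}
We claim that, for each dyadic $I=[i,j)$,
\begin{equation}\label{eq:PI}
P_I=T_I+X_I+R_I\,,\qquad \|R_I\|_1\le\beta\,,
\end{equation}
where $X_I$ has spectrum in $[-6|I|,6|I|]$ and is a sum of at most $2|I|-2$ terms of the form $T_{[k',j)}\,e\,T_{[i,k)}$ with $\|e\|_1\le\beta$. In particular
\begin{equation}\label{eq:PIerr}
\|P_I-T_I\|_1\le\|X_I\|_1+\beta\le\beta'\,.
\end{equation}

For $|I|=1$ the claim holds with $X_I=0$. Let $|I|=2m$, and assume the claim for both halves. For $\nu=1,2$ put $e_\nu:=\Pi_{10m}\Up R_{I_\nu}$, so that $\|e_\nu\|_1\le\beta$. Apply \ref{it:b} to $T_{I_\nu}+X_{I_\nu}$ and \ref{it:a} to $R_{I_\nu}$. The computed value of $\Up P_{I_\nu}$ is then
\[
T_{I_\nu}+X_{I_\nu}+e_\nu+O(\gamma\Gamma)\,.
\]
Multiplying these two expressions gives \eqref{eq:PI} with
\[
X_I:=T_{I_2}(X_{I_1}+e_1)+(X_{I_2}+e_2)T_{I_1}\,,\qquad R_I=O(\beta'^2+\gamma\Gamma^2)\,.
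\]
By the choice of $c$ we have $\|R_I\|_1\le\beta$. The spectrum of $X_I$ lies in $[-11m,11m]$, which is inside $[-6|I|,6|I|]$ and is unaffected by reduction modulo $z^{32m}-1$. Finally, $X_I$ has at most $2(2m-2)+2=2|I|-2$ terms of the required form. This proves the claim, and \eqref{eq:PIerr} gives the assertion about $P$.

\medskip
\noindent\textbf{Step 2: the windows.}
Let $\beta'':=C\,\Gamma^2\beta'$ with a large absolute constant $C$. We claim that, for each dyadic $I$ with left endpoint $i$ and length $2^{-s}N$,
\begin{equation}\label{eq:VI}
\|V_I\|_1\le3\Gamma^2\,,\qquad \Pi_{6|I|}V_I=\Pi_{6|I|}v_I\,,
\end{equation}
where $v_I$ is a Laurent polynomial of the form
\begin{equation}\label{eq:vI}
v_I=T_{[0,i)}v+\sum_{t=0}^{s}T_{[i_t,i)}e_t\,,\qquad i_t\le i\,,\quad\|e_t\|_1\le\beta''\,.
\end{equation}
For small $c$, the sum in \eqref{eq:vI} has norm at most $\delta/2$, and so every expression of this form has norm at most $2\Gamma^2$.

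At the root the claim holds, $e_0$ being the rounding error. Assume it for an interval $I$ of length $2m$. For the left half put $V:=V_I$ and $u:=v_I$. For the right half let $V$ be the computed value of $(\Up P_{I_1})V_I$, and put $u:=T_{I_1}v_I$. In both cases $u$ has the form \eqref{eq:vI}, with $i$ replaced by the left endpoint of that half. We assert that
\begin{equation}\label{eq:window}
\|V\|_1=O(\Gamma^3)\,,\qquad \Pi_{10m}(V-u)=O(\Gamma^2\beta')\,.
\end{equation}
For the left half this is contained in \eqref{eq:VI}. For the right half, \eqref{eq:PIerr} and Lemma \ref{lem:resample} give $V=T_{I_1}V_I+O(\Gamma^2\beta')$ in $\ring_{32m}$. Since $T_{I_1}$ has spectrum in $[-m,m]$, the coefficients of $T_{I_1}V_I$ in $[-10m,10m]$ involve only those of $V_I$ in $[-11m,11m]$. There $V_I$ agrees with $v_I$, and \eqref{eq:window} follows.

Let $V'$ be the computed value of $\Dn V$. By \ref{it:c} and \eqref{eq:window},
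\[
e_{s+1}:=\Pi_{6m}(V'-u)=O(\Gamma^2\beta')\,,\qquad
\|V'\|_1\le\|u\|_1+O(\Gamma^2\beta')\le3\Gamma^2\,.
\]
The implicit constants do not depend on $C$. So \eqref{eq:VI} holds for this half, with $u+e_{s+1}$ in the role of $v_I$.

For $I=\{j\}$, the mean of the samples of $V_I$ is its constant coefficient. Thus \eqref{eq:online} follows from \eqref{eq:VI} and \eqref{eq:vI}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forward}}

Since $\diag(z\Id,\Id)=z^{1/2}Z$, the product \eqref{eq:nlft} can be written as
\begin{equation}\label{eq:nlftT}
\mathcal F_\alpha(F)=T_{[0,N)}^{-1}\diag(z^{-N}\Id,\Id)\,,\qquad
T_j:=\diag(z^{-1}\Id,\Id)\,Y_\alpha(F_j)^{-1}\,.
\end{equation}
Each $T_I$ is unitary on $\T$ and has spectrum in $[-N,0]$. Hence $\|T_I\|_1\le N+1$ and $T_I^{-1}=T_I^*$. Apply Theorem \ref{thm:online} with $v=0$, $\Gamma=N+1$ and $\delta=\epsilon$, and output $P^*\diag(z^{-N}\Id,\Id)$. \qed

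\section{Layer stripping}

\subsection{Layer stripping in two signatures}

Fix $\sigma\in\{1,-1\}$ and let $J:=\diag(\sigma\Id,\Id)$. For an $n\times n$ matrix $K$ with $\Id+\sigma K^*K>0$, define $E\in\grp_{\alpha(0)}$ and $H\in\grp_{\alpha(1)}$ by the Cholesky factorizations
\[
EE^*=(\Id+\sigma KK^*)^{-1}\,,\qquad HH^*=(\Id+\sigma K^*K)^{-1}\,,
\]
and put
\begin{equation}\label{eq:S}
S(K):=\begin{pmatrix}E&KH\\-\sigma K^*E&H\end{pmatrix}\,,\qquad\text{so that}\qquad
S(K)^{-1}=\begin{pmatrix}E^*&-E^*K\\\sigma H^*K^*&H^*\end{pmatrix}\,.
\end{equation}
Direct multiplication shows $S(K)^*JS(K)=J$. Also $\det E=\det H$. For $\sigma=1$, the matrices $S(K)$ are exactly the matrices $Y_\alpha(F)$, with $F=KH$; see \cite[Section 3.3]{ABOT}.

Let $v$ be a $2n\times n$ polynomial of degree less than $N$. \emph{Layer stripping} of $v$ is the recursion $v_0:=v$ and
\begin{equation}\label{eq:strip}
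\begin{gathered}
v_j=:\col{B_j}{D_j}\,,\qquad K_j:=B_j(0)D_j(0)^{-1}\,,\qquad
Y_j:=S(K_j)=:\begin{pmatrix}E_j&F_j\\G_j&H_j\end{pmatrix},\\
T_j:=\diag(z^{-1}\Id,\Id)\,Y_j^{-1}\,,\qquad v_{j+1}:=T_jv_j\,.
\end{gathered}
\end{equation}
As long as it is defined, $v_{j+1}$ is again a polynomial in $z$, because
\begin{equation}\label{eq:pivot}
Y_j^{-1}v_j(0)=\col{0}{H_j^{-1}D_j(0)}\,.
\end{equation}
In particular $D_{j+1}(0)=H_j^{-1}D_j(0)$. We write
\[
W_j:=T_{[0,j)}^{-1}=:(u_j\ \ w_j)\,,\qquad
\mathcal E_j:=E_0\cdots E_{j-1}\,,\qquad \mathcal H_j:=H_0\cdots H_{j-1}\,,
\]
where $u_j$ and $w_j$ are block columns. Then $v=W_jv_j$, and $W_j^*JW_j=J=W_jJW_j^*$ on $\T$. From
\begin{equation}\label{eq:uw}
u_{j+1}=z(u_jE_j+w_jG_j)\,,\qquad w_{j+1}=u_jF_j+w_jH_j
\end{equation}
we see by induction that $\deg u_j\le j$, and that $\deg w_j<j$ for $j\ge1$. Moreover, the coefficient of $z^j$ is $\mathcal E_j$ in the upper block of $u_j$, and is $\mathcal E_jF_j$ in the upper block of $w_{j+1}$.

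On the space of $\C^n$-valued polynomials $x$ of degree less than $k$, with the inner product of $L^2(\T)$, define a Hermitian operator $\gram_k(v)$ by
\[
\langle\gram_k(v)x,x\rangle:=\sum_{l=0}^{k-1}\widehat{vx}(l)^*J\,\widehat{vx}(l)\,.
\]
It acts on matrix polynomials column by column.

\begin{definition}
Let $\Lambda\ge1$. We call $v$ \emph{$\Lambda$-regular} if
\[
\|v\|_1\le\Lambda\,,\qquad\|D_0(0)^{-1}\|\le\Lambda\,,\qquad\gram_N(v)\ge\Lambda^{-1}\Id\,.
\]
A quantity is \emph{moderate} if its norm is at most $(N\Lambda)^{C}$, with $C$ depending only on $n$.
\end{definition}

If $v$ is $\Lambda$-regular, testing $\gram_N(v)$ on multiples of $z^{N-k}$ gives
\begin{equation}\label{eq:gram}
\Lambda^{-1}\Id\le\gram_k(v)\le\Lambda^2\Id\,,\qquad1\le k\le N\,.
\end{equation}
Also $\|\gram_k(v)-\gram_k(v')\|\le(\|v\|_1+\|v'\|_1)\|v-v'\|_1$. Consequently every polynomial $v'$ of degree less than $N$ with $\|v-v'\|_1\le\Lambda^{-2}/6$ is $2\Lambda$-regular.

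\subsection{Bounds for regular data}

\begin{lemma}\label{lem:structure}
Let $v$ be $\Lambda$-regular. Then \eqref{eq:strip} is defined for $0\le j<N$, and for these $j$
\begin{equation}\label{eq:lower}
v_j(0)^*Jv_j(0)\ge\Lambda^{-1}\Id\,.
\end{equation}
For $1\le j\le N$ there is an $n\times n$ polynomial $x_j$ of degree less than $j$ with
\begin{equation}\label{eq:x}
w_j=\Pi_{[0,j)}(vx_j)\,,\qquad\gram_j(v)x_j=D_j(0)^*\,,\qquad\int_\T x_j^*\,\gram_j(v)x_j=\Id\,.
\end{equation}
The matrices $D_j(0)^{\pm1}$ for $0\le j\le N$, and the Laurent polynomials $T_I^{\pm1}$ for intervals $I\subset[0,N)$, are moderate.
\end{lemma}

\begin{proof}
Let $j<N$ and $k=N-j$. Assume inductively that $v_j$ is defined, that $D_j(0)$ is invertible, and that $\gram_k(v_j)\ge\Lambda^{-1}\Id$. Testing on constant multiples of $z^{k-1}$ gives \eqref{eq:lower}. Hence $\Id+\sigma K_j^*K_j>0$, the next step is defined, and $D_{j+1}(0)$ is invertible. The column $Y_j^{-1}v_j$ has blocks $zB_{j+1}$ and $D_{j+1}$, and $Y_j$ preserves the form $J$. Therefore
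\[
\langle\gram_k(v_j)x,x\rangle=\langle\gram_{k-1}(v_{j+1})x',x'\rangle+\big|\widehat{D_{j+1}x}(k-1)\big|^2\,,
\qquad x':=\Pi_{[0,k-1)}x\,.
\]
Given $x'$, we can choose the coefficient $\widehat x(k-1)$ so that the last term vanishes. Thus $\gram_{k-1}(v_{j+1})\ge\Lambda^{-1}\Id$, which closes the induction.

Now let $1\le j\le N$. Since $D_0(0)$ is invertible, there is a unique $x_j$ of degree less than $j$ such that
\[
w_j-vx_j=\col{y_1}{z^jy_2}
\]
with polynomials $y_1,y_2$. Multiplying the left side by $W_j^{-1}$ gives the polynomial $\binom0\Id-v_jx_j$. As $W_j^{-1}$ has spectrum in $[-j,0]$, it follows that $W_j^{-1}\binom{y_1}0$ is a polynomial. By $W_j^{-1}=JW_j^*J$, its upper block is
\[
z^{-j}\big(\mathcal E_j^*+O(z)\big)y_1\,.
\]
Since $\mathcal E_j$ is invertible, $z^j$ divides $y_1$. This proves the first identity in \eqref{eq:x}.

For any $n\times n$ polynomial $x$ of degree less than $j$, that identity and $v=W_jv_j$ yield
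\[
\int_\T x^*\gram_j(v)x_j=\int_\T(vx)^*Jw_j=\int_\T(v_jx)^*\col0\Id=x(0)^*D_j(0)^*\,.
\]
This is the second identity. The third is $\int_\T w_j^*Jw_j=\Id$.

Let $g_j$ be the $n\times n$ block of $\gram_j(v)^{-1}$ that maps constants to constants. By \eqref{eq:x} we have $D_j(0)g_jD_j(0)^*=\Id$, that is,
\begin{equation}\label{eq:g}
D_j(0)^*D_j(0)=g_j^{-1}\,.
\end{equation}
By \eqref{eq:gram}, the matrices $D_j(0)^{\pm1}$ are moderate. By \eqref{eq:x}, so are $x_j$ and $w_j$. On $\T$ we have $\sigma u_ju_j^*+w_jw_j^*=J$, so $W_j$ and $W_j^{-1}=JW_j^*J$ are moderate. Finally $T_{[i,j)}=W_j^{-1}W_i$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $v$ be $\Lambda$-regular and $j\le N$. Let $\widetilde Y_0,\dots,\widetilde Y_{j-1}$ be matrices of the form $S(K)$, and form $\widetilde W_j$ from them as above. If $\widetilde W_j^{-1}v$ is a polynomial in $z$, then $\widetilde Y_i=Y_i$ for all $i<j$.
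\end{lemma}

\begin{proof}
The factors of $\widetilde W_j$ are polynomials, so $\widetilde W_i^{-1}v$ is a polynomial for every $i\le j$. Suppose that the first $i<j$ matrices agree, and let $\widetilde Y_i=S(K)$. Then $\widetilde W_i^{-1}v=v_i$, and the upper block of $S(K)^{-1}v_i(0)$ must vanish. By \eqref{eq:S}, this says $B_i(0)=KD_i(0)$, so $K=K_i$.
\end{proof}

We will use that Cholesky factorization of matrices with eigenvalues in $[\lambda^{-1},\lambda]$, $\lambda\ge2$, is Lipschitz with constant $\lambda^{O(1)}$. Indeed, this set is convex, and the factor is obtained by a bounded number of arithmetic operations and square roots, with all pivots at least $\lambda^{-1}$.

\begin{lemma}\label{lem:lip}
On the set of $\Lambda$-regular polynomials with the distance $\|\cdot\|_1$, the maps $v\mapsto K_j$ and $v\mapsto Y_j$ for $j<N$, and $v\mapsto W_N$, are Lipschitz with a moderate constant.
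\end{lemma}

\begin{proof}
Call a function of $v$ \emph{good} if it is moderate and has a moderate Lipschitz constant. Sums of at most $N$ good functions and products of boundedly many are good. So is the inverse of a good function, provided that this inverse is moderate.

By \eqref{eq:gram}, the operators $\gram_j(v)^{-1}$ are good. By \eqref{eq:pivot} and \eqref{eq:g},
\[
\mathcal H_j=D_0(0)D_j(0)^{-1}\,,\qquad\mathcal H_j\mathcal H_j^*=D_0(0)\,g_j\,D_0(0)^*\,.
\]
Since $\mathcal H_j\in\grp_{\alpha(1)}$, it is the Cholesky factor of a good matrix with moderate inverse. Hence $\mathcal H_j^{\pm1}$ and $D_j(0)$ are good. By \eqref{eq:x}, so are $x_j$ and $w_j$. Reading off a coefficient of $w_{j+1}$, we find that $\mathcal E_jF_j$ is good.

The identity $Y_iJY_i^*=J$ gives $E_iE_i^*=\Id-\sigma F_iF_i^*$. Therefore
\[
\mathcal E_j\mathcal E_j^*=\Id-\sigma\sum_{i<j}(\mathcal E_iF_i)(\mathcal E_iF_i)^*
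\]
is good. Its inverse is moderate, because $\det\mathcal E_j=\det\mathcal H_j$. By Cholesky factorization again, $\mathcal E_j^{\pm1}$ is good. It follows that $F_j$, $E_j^{\pm1}$ and $H_j^{\pm1}$ are good, and then so are $K_j=F_jH_j^{-1}$ and $Y_j$. For $W_N$, telescope the difference of two products and use that all partial products are moderate.
\end{proof}

\subsection{Fast layer stripping}

\begin{theorem}\label{thm:strip}
Let $\sigma=\pm1$ and $L=\log(N\Lambda/\epsilon)$. There is an $L$-fast algorithm which, given $\Lambda$ and a $\Lambda$-regular $v$, computes $K_j$ and $Y_j$ for $0\le j<N$, and $W_N$, with errors at most $\epsilon$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:structure}, there is a moderate $\Gamma\ge2\Lambda$ that bounds $\|T_I^{\pm1}\|_1$ for all $2\Lambda$-regular data. Let $\delta=\epsilon(N\Lambda)^{-C'}$, where $C'$ is large in terms of $n$. Run the algorithm of Theorem \ref{thm:online} on $v$. When it outputs $a_j$, with upper and lower blocks $b_j$ and $d_j$, answer with a numerical approximation to
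\[
\widetilde T_j:=\diag(z^{-1}\Id,\Id)\,\widetilde Y_j^{-1}\,,\qquad
\widetilde Y_j:=S(\widetilde K_j)\,,\qquad\widetilde K_j:=b_jd_j^{-1}\,.
\]
Here $\widetilde Y_j$ denotes the exact value of $S$. Put $\widetilde W_j:=\widetilde T_{[0,j)}^{-1}$ and $\widetilde v_j:=\widetilde W_j^{-1}v$. Because of rounding, $\widetilde v_j$ may contain negative powers of $z$. Let $r_j$ be the upper block of $\widetilde Y_j^{-1}\widehat{\widetilde v}_j(0)$, and define polynomials of degree less than $N$ by
\[
v^{(0)}:=v\,,\qquad v^{(j+1)}:=v^{(j)}-\widetilde W_j\widetilde Y_j\col{r_j}{0}\,.
\]
We prove by induction on $j\le N$ that $\widetilde Y_0,\dots,\widetilde Y_{j-1}$ are defined and that
\begin{equation}\label{eq:backward}
\widetilde W_j^{-1}v^{(j)}=\Pi_{[0,\infty)}\widetilde v_j\,,\qquad\|v^{(j)}-v\|_1\le4j\Gamma^3\delta\,.
\end{equation}

This is trivial for $j=0$. Assume it for some $j<N$. If $C'$ is large, $v^{(j)}$ is $2\Lambda$-regular. By Lemma \ref{lem:unique}, the matrices $\widetilde Y_0,\dots,\widetilde Y_{j-1}$ are the first $j$ matrices in the exact layer stripping of $v^{(j)}$, and the $j$-th iterate of $v^{(j)}$ is $\Pi_{[0,\infty)}\widetilde v_j$. Thus $\|\widetilde T_I^{\pm1}\|_1\le\Gamma$ for $I\subset[0,j)$. Theorem \ref{thm:online} now gives
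\[
\|a_j-\widehat{\widetilde v}_j(0)\|\le\delta\,.
\]

Lemma \ref{lem:structure}, applied to $v^{(j)}$, shows that $\widehat{\widetilde v}_j(0)$ is moderate, that its lower block has a moderate inverse, and that it satisfies \eqref{eq:lower} with $2\Lambda$. So, for large $C'$, the map $\binom bd\mapsto S(bd^{-1})$ is defined and has a moderate Lipschitz constant within distance $\delta$ of $\widehat{\widetilde v}_j(0)$. Hence $\widetilde Y_j$ is defined and $\|\widetilde Y_j^{\pm1}\|\le2\Gamma$. It can be evaluated to the required precision with a bounded number of arithmetic operations and square roots.

The upper block of $\widetilde Y_j^{-1}a_j$ vanishes, so $\|r_j\|\le2\Gamma\delta$. This gives the inequality in \eqref{eq:backward} for $j+1$. For the identity, we compute
\[
\widetilde W_{j+1}^{-1}v^{(j+1)}
=\widetilde T_j\Pi_{[0,\infty)}\widetilde v_j-z^{-1}\col{r_j}0
=\Pi_{[0,\infty)}\big(\widetilde T_j\Pi_{[0,\infty)}\widetilde v_j\big)
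=\Pi_{[0,\infty)}\widetilde v_{j+1}\,.
\]
The second equality is the definition of $r_j$. The third holds because $\widetilde T_j$ contains no positive powers of $z$. This completes the induction.

For $j=N$, Lemma \ref{lem:unique} shows that the $\widetilde Y_j$ are the exact layer stripping matrices of the $2\Lambda$-regular polynomial $v^{(N)}$. By Lemma \ref{lem:lip} and \eqref{eq:backward}, the quantities $\widetilde K_j$, $\widetilde Y_j$ and $\widetilde W_N$ are within $\epsilon/2$ of $K_j$, $Y_j$ and $W_N$. The final output $P$ of Theorem \ref{thm:online} yields the approximation $JP^*J$ to $\widetilde W_N$. Since $\log(N\Gamma/\delta)=O(L)$, the algorithm is $L$-fast.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:inverse} and \ref{thm:schur}}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Take $\sigma=1$ and $v=\binom BD$. Since $v^*v=\Id$ on $\T$, we have $\|v\|_1\le N$. Let $\Theta$ be the given left inverse. As $\Theta$ is analytic, every $x$ of degree less than $N$ satisfies
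\[
x=\Pi_{[0,N)}\big(\Theta\,\Pi_{[0,N)}(vx)\big)\,.
\]
Hence $\gram_N(v)\ge\Lambda^{-2}\Id$, and $v$ is $N\Lambda^2$-regular. Form $T_{[0,N)}$ from the matrices $Y_\alpha(F_j)$ as in \eqref{eq:nlftT}. Then $T_{[0,N)}v=\binom0\Id$ is a polynomial. By Lemma \ref{lem:unique}, layer stripping of $v$ produces $Y_j=Y_\alpha(F_j)$. Apply Theorem \ref{thm:strip}.
\end{proof}

For $\sigma=-1$, the following data will be useful. Given a positive $n\times n$ matrix measure $\mu$ on $\T$, set
\begin{equation}\label{eq:cara}
c_\mu:=\tfrac12\widehat\mu(0)+\sum_{0<k<N}\widehat\mu(k)z^k\,,\qquad
v_\mu:=\col{c_\mu-\frac12\Id}{c_\mu+\frac12\Id}\,.
\end{equation}
Expanding the two squares in the definition of $\gram_N$ gives
\begin{equation}\label{eq:toeplitz}
\langle\gram_N(v_\mu)x,x\rangle=2\operatorname{Re}\langle c_\mu x,x\rangle=\int_\T x^*\,d\mu\,x\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
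Take $n=1$ and $\sigma=-1$. By \eqref{eq:toeplitz}, the polynomial $v_\mu$ is $2N\Lambda$-regular. Modulo $z^N$, the polynomial $2c_\mu$ is the Carath\'eodory function of $\mu$. Hence $B_0/D_0=zf$ modulo $z^N$, where $f$ is the Schur function of $\mu$. By \eqref{eq:S}, the quotients $f_j:=B_j/D_j$ obey
\[
f_{j+1}=\frac1z\,\frac{f_j-f_j(0)}{1-\overline{f_j(0)}f_j}\,,
\]
which is Schur's algorithm. So $K_1,\dots,K_{N-1}$ are the first Schur parameters of $f$. By Geronimus' theorem \cite[Chapter 3]{Simon}, these are the Verblunsky coefficients of $\mu$. Apply Theorem \ref{thm:strip}.
\end{proof}

\section{The outer completion and the proof of Theorem \ref{thm:qsp}}\label{sec:completion}

In this section, implicit constants may also depend on $\eta$.

\subsection{Coefficients of a reciprocal}

\begin{lemma}\label{lem:graeffe}
Let $q$ be a scalar Laurent polynomial with spectrum in $[-d,d]$, where $d=nN$, and assume $\eta^n\le q\le1$ on $\T$. Let $0<\delta<1$ with $\log(1/\delta)=O(L)$. There is an $L$-fast algorithm that computes the Fourier coefficients of $1/q$ with index in $[-d,d]$, with error at most $\delta$.
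\end{lemma}

\begin{proof}
Write $\lambda=\eta^n$. Put $q_0:=q$ and $q_{i+1}(z^2):=q_i(z)q_i(-z)$. Each $q_i$ has spectrum in $[-d,d]$ and satisfies $\lambda^{2^i}\le q_i\le1$ on $\T$. Moreover,
\begin{equation}\label{eq:graeffe}
\frac1{q_i(z)}=q_i(-z)\,\frac1{q_{i+1}(z^2)}\,.
\end{equation}
So one polynomial multiplication produces the coefficients of $1/q_i$ in $[-d,d]$ from those of $1/q_{i+1}$ in $[-d,d]$. It suffices to find the latter coefficients for $1/q_r$, where $R=2^r$ is a large constant multiple of $L$.

By Bernstein's inequality and Taylor's formula, $|q(e^{s}z)-q(z)|\le e^{d|s|}-1$ for $z\in\T$ and real $s$. Hence $|q|\ge\lambda/2$ in the annulus $|\log|z||\le\lambda/(4d)$. Since $q_r(z^R)=\prod_{\omega^R=1}q(\omega z)$, we have $|q_r|\ge(\lambda/2)^R$ for $|\log|z||\le R\lambda/(4d)$. Cauchy's estimate gives
\[
\big|\widehat{1/q_r}(k)\big|\le(2/\lambda)^R\,e^{-R\lambda|k|/(4d)}\,.
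\]
The coefficients with $|k|\ge8\lambda^{-1}\log(2e/\lambda)\,d$ therefore have absolute sum $O(de^{-R})$. So we may sample $q_r$ at $O(d)$ roots of unity, take reciprocals and apply an FFT. This gives the required coefficients of $1/q_r$ with total error $O(de^{-R})$.

Suppose that the input and each step are rounded with error at most $\tau$ in $\|\cdot\|_1$, where $\tau$ is small. The computed $q_i$ then has uniform error at most $3^{i+1}\tau$. All reciprocals are bounded by $\lambda^{-R}$, and the computed $q_i$ are bounded by $2$. Thus each use of \eqref{eq:graeffe} at most doubles the $\ell^2$ error in the coefficients, and adds $O(3^r\lambda^{-R}\tau)$. The final error is
\[
O\big(Rde^{-R}+6^r\lambda^{-2R}\tau\big)\,.
\]
This is at most $\delta$ for suitable $R=O(L)$ and $\tau=2^{-O(L)}$. We have used $O(1)$ FFTs and $O(\log L)$ multiplications of polynomials of degree $O(N)$. Each multiplication takes $O(N\log N)$ operations, or $O(NL\log N)$ bit operations.
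\end{proof}

\subsection{Proof of Theorem \ref{thm:qsp}}

Denote the blocks of $Y_\alpha(B)$ by $A,B,C,D$, and write $X^{-*}:=(X^*)^{-1}$. On $\T$ we have $D^*D\ge\eta\Id$ and $AA^*\ge\eta\Id$. By outerness, $D^{-1}$ and $A^{-*}$ lie in $H^\infty(\D)$, with norm at most $\eta^{-1/2}$.

\medskip
\noindent\textbf{Step 1: the support of $F$.}
Unitarity gives
\begin{gather*}
D=D^{-*}(\Id-B^*B)\,,\qquad A^*=A^{-1}(\Id-BB^*)\,,\\
C=-D^{-*}B^*A=-DB^*A^{-*}\,.
\end{gather*}
Comparing spectra, we see that $D$, $A^*$ and $C^*$ are polynomials of degree less than $N$. By \cite[Section 3.4]{ABOT}, a unitary Laurent polynomial with the normalization of $Y_\alpha(B)$ and with analytic $B$ and $C^*$ is the NLFT of a finitely supported sequence on $[0,\infty)$. By uniqueness, this sequence is $F$. If $j$ is the last index with $F_j\ne0$, then \eqref{eq:uw} shows that $\widehat B(j)=\mathcal E_jF_j\ne0$. Hence $j<N$.

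\medskip
\noindent\textbf{Step 2: computing $D$.}
Let $X:=D^T$ and
\[
\Phi:=(XX^*)^{-1}=\big((\Id-B^*B)^T\big)^{-1}\,,\qquad\Id\le\Phi\le\eta^{-1}\Id\,.
\]
The adjugate and the determinant $q$ of $(\Id-B^*B)^T$ are obtained from $B$ by a bounded number of polynomial multiplications. The adjugate has spectrum in $[-(n-1)N,(n-1)N]$, and $q$ satisfies the hypotheses of Lemma \ref{lem:graeffe}. So that lemma yields $\widehat\Phi(k)$ for $|k|<N$, with error $2^{-C''L}$ for any constant $C''$ we wish.

Let $\mu$ be the measure with density $\Phi$, and take $\sigma=-1$. By \eqref{eq:toeplitz}, the polynomial $v_\mu$ is $O(N)$-regular. Theorem \ref{thm:strip} computes the associated $W_N$, again with error $2^{-C''L}$ for any fixed $C''$. The two blocks of $v_\mu$ differ by $\Id$. So, by \eqref{eq:x}, the polynomial $x_N$ is the lower block of $w_N$ minus its upper block.

By \eqref{eq:x}, the polynomial $\gram_N(v_\mu)x_N$ is constant. On the other hand, $X$ has degree less than $N$, and \eqref{eq:toeplitz} gives
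\[
\gram_N(v_\mu)X=\Pi_{[0,N)}(\Phi X)=\Pi_{[0,N)}X^{-*}=X(0)^{-*}\,,
\]
which is constant and invertible. Since $\gram_N(v_\mu)$ is invertible, $x_N=XU$ for a constant matrix $U$. The last identity of \eqref{eq:x} reads $U^*U=\Id$. Thus $y:=x_N^T$ equals $U^TD$, and
\[
D(0)^*D(0)=y(0)^*y(0)\,,\qquad D=D(0)\,y(0)^{-1}y\,.
\]
The singular values of $D(0)\in\grp_{\alpha(1)}$ lie in $[\eta^{1/2},1]$. So one Cholesky factorization recovers $D(0)$, and then $D$, with error $2^{-C''L}$ for any fixed $C''$.

\medskip
\noindent\textbf{Step 3: computing $F$.}
Apply Theorem \ref{thm:inverse} to $B$ and $D$, with $\Lambda=\eta^{-1/2}$. Step 2 supplies its input to the required accuracy, and each stage is $L$-fast. \qed

\appendix

\section{Phase factors in quantum signal processing}\label{app:qsp}

Let $\sigma_x,\sigma_z$ be the Pauli matrices and $x=\cos\theta$. The QSP protocol with real phases $\Psi=(\psi_0,\dots,\psi_d)$ is
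\[
U_\Psi(x):=e^{i\psi_0\sigma_z}e^{i\theta\sigma_x}e^{i\psi_1\sigma_z}\cdots e^{i\theta\sigma_x}e^{i\psi_d\sigma_z}\,.
\]

\begin{cor}
Fix $0<\eta<1$. Let $f$ be a real polynomial of degree at most $d\ge2$ with the parity of $d$, given by its Chebyshev coefficients, and assume $|f|\le1-\eta$ on $[-1,1]$. There are phases $\Psi$ with $\operatorname{Im}U_\Psi(x)_{11}=f(x)$ on $[-1,1]$ such that all gates $e^{i\psi_j\sigma_z}$ can be computed with error at most $\epsilon$ in
\[
O\big(d\log d\,\log\log(d/\epsilon)\big)
\]
operations on numbers with $O(\log(d/\epsilon))$ bits.
\end{cor}

\begin{proof}
We follow the dictionary of \cite{AMT}. Let $z=e^{2i\theta}$ and $B(z):=ie^{id\theta}f(\cos\theta)$. By parity, $B$ is a polynomial of degree at most $d$, with purely imaginary coefficients read off from those of $f$. By uniqueness, its outer complement $D$ has real coefficients. Layer stripping preserves both properties. So the sequence in Theorem \ref{thm:qsp}, for $n=1$ and $N=d+1$, has the form $F_j=i\sin\psi_j$ with $|\psi_j|<\pi/2$, and $Y_\alpha(F_j)=e^{i\psi_j\sigma_x}$.

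Conjugation by the Hadamard matrix exchanges $\sigma_x$ and $\sigma_z$, and turns $U_\Psi$ into $V:=\mathcal F_\alpha(F)Z^d$. Since $V\in SU(2)$,
\[
\operatorname{Im}U_\Psi(x)_{11}=\operatorname{Im}V_{12}=\operatorname{Im}\big(e^{-id\theta}B\big)=f(x)\,.
\]
The entries $\cos\psi_j$ and $i\sin\psi_j$ of $Y_\alpha(F_j)$ are computed by Theorem \ref{thm:qsp}.
\end{proof}

For $n=2^{s-1}$, the matrices $Y_\alpha(F_j)$ of Theorem \ref{thm:qsp} are the gates of an $s$-qubit protocol for the matrix target $B$, as in \cite[Appendix A]{ABOT}. Replacing each gate by a unitary within distance $\epsilon/N$ changes the product by at most $\epsilon$ on $\T$. Since replacing $\epsilon$ by $\epsilon/N$ does not affect our bounds, they also hold for the uniform error of the whole protocol.

\section*{Glossary}
\addcontentsline{toc}{section}{Glossary}

\begin{tabular}{l p{0.72\textwidth}}
$L$-fast & $O(L)$-bit numbers, $O(N\log N\log L)$ operations, and $O(NL\log N\log L)$ bit operations\\
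$\|P\|_1$ & Sum of the operator norms of the coefficients of $P$\\
$\Pi_I$, $\Pi_a$ & Restriction of coefficients to $I$, or to $[-a,a]$\\
$\ring_\ell$ & Laurent polynomials modulo $z^\ell-1$, stored by their samples\\
$\Up$, $\Dn$ & Filters that double and halve the sampling rate\\
$T_I$ & Product of the $T_j$ with $j\in I$, later factors on the left\\
$P_I$, $V_I$ & Stored product and stored window at the dyadic interval $I$\\
$J$ & $\diag(\sigma\Id,\Id)$, where $\sigma=\pm1$\\
$S(K)$ & The $J$-unitary matrix \eqref{eq:S}\\
$W_j$ & $T_{[0,j)}^{-1}$, with block columns $u_j$ and $w_j$\\
$\gram_k(v)$ & The $J$-Gram operator of $v$ modulo $z^k$\\
moderate & Of norm at most $(N\Lambda)^C$, with $C$ depending only on $n$
\end{tabular}

\end{document}
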